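\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ri}{{\rm i}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\Hf}{H_{\rm free}}

\title{Hydrogen atom with a minimal length:\\ level shifts, critical charge and limit cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Dirac--Coulomb problem is analysed in Kempf's deformed algebra with minimal length $\xi$, without truncating the
algebra. We prove that the sharp Kato inequalities of the $s$ and $p$ waves survive the deformation. For $Z\alpha<1$
the spectrum therefore tends to that of Sommerfeld as $\xi\to0$, and we obtain an asymptotic formula for the shift of
every level. For $j=\frac12$ the shift scales as $\xi^{2\gamma}$, $\gamma=\sqrt{1-(Z\alpha)^2}$, and not as $\xi^2$.
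The lower continuum is first reached at $Z\alpha=1+\pi^2/(2\ln^2\xi)+O(|\ln\xi|^{-3})$. For $Z\alpha>1$, outside a
discrete and possibly empty set, the $j=\frac12$ Hamiltonians run periodically in $\ln\xi$ through all self-adjoint
extensions of the undeformed ones. We also determine the constant that accompanies the logarithm in the
nonrelativistic $s$-level shifts. It differs from the published analytic values.
\end{abstract}

\section{Introduction}

It has been known since the early days of the Dirac equation that the fine-structure formula breaks down when the
charge of a point nucleus exceeds $1/\alpha\simeq137$. Case~\cite{case} showed that the spectrum then depends on an
arbitrary phase. Pomeranchuk and Smorodinsky~\cite{pomeranchuk} removed the ambiguity by giving the nucleus a finite
size, an idea that grew into the theory of the critical charge~\cite{zeldovich}.

The short-distance scale may instead belong to space itself, as in Snyder's proposal~\cite{snyder}. In quantum
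mechanics, the most studied model of this kind is the quadratic deformation of the Heisenberg algebra due to Kempf and
coworkers~\cite{kmm,kempf}. Its harmonic oscillator was solved in~\cite{kmm,chang}, and its Dirac oscillator by Quesne
and Tkachuk~\cite{qt}. As the latter authors noted, only perturbative or partial results were available for the
hydrogen atom, although this is the system that can be compared with precision spectroscopy. The difficulty is that
$(\mathbf X^2)^{-1/2}$ is not a differential operator, and that its expansion in the deforming parameters is singular
at the nucleus.

For the Schr\"odinger equation, Brau~\cite{brau} treated to first order the case where the coordinates commute to that
order. Benczik et al~\cite{benczik} considered the general algebra. They found the $l\ne0$ shifts and, with a cutoff,
a logarithm in the $s$-level shifts, but had to fit the accompanying constant numerically. Stetsko and
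Tkachuk~\cite{st,stetsko} proposed a value for this constant from a shifted expansion. Treatments based on a
factorization of $\mathbf X^2$ gave still other answers~\cite{akhoury,ferkous}.

Less is known for the Dirac equation. A first-order calculation~\cite{oakes} gives a ground-state shift quadratic in
the minimal length, with a coefficient that is infinite at $Z\alpha=\sqrt3/2$. In the Lorentz-covariant version of the
algebra, perturbation theory fails for some states~\cite{samar10} and has again been modified~\cite{samar11}. The
regularization of strong singularities by a minimal length has been examined for the inverse square
potential~\cite{bawin} and the Klein--Gordon equation~\cite{bouaziz}. To our knowledge, there is no result on the
Dirac problem for $Z\alpha\ge1$, nor a proof that the ordinary spectrum is recovered for $Z\alpha<1$.

Here we determine, with controlled errors, how the spectrum behaves for a small minimal length below, near and above
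$Z\alpha=1$, and we compute the missing nonrelativistic constant. The relativistic laws that emerge have counterparts
for local regularizations. The exponent $2\gamma$ and the logarithmic law for the critical charge are familiar for
small extended nuclei~\cite{zeldovich,shabaev}, and limit cycles occur in graphene~\cite{nishida} and with an
anomalous magnetic moment~\cite{almeida}. Matching solutions of radial differential equations, as one does for local
potentials, is not possible here. We use instead a sharp operator inequality and a Mellin analysis of the massless
equation.

Section~2 sets up the problem in momentum space, and section~3 proves the inequality. The massless equation is studied
in section~4. The spectrum is analysed in section~5 for $Z\alpha<1$ and in section~6 for $Z\alpha\ge1$. Section~7
states the resulting theorem and compares it with earlier formulas. Section~8 concludes.

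\section{Hydrogen atom in momentum representation}

We set $\hbar=c=m=1$ and consider
\begin{equation}
[X_i,P_j]=\ri[\delta_{ij}(1+\beta P^2)+\beta'P_iP_j]\qquad[P_i,P_j]=0\label{alg}
\end{equation}
with $\beta,\beta'\ge0$. On $L^2(\mathbb R^3,d^3p)$ we take $P_i=p_i$ and
$X_i=\frac\ri2\{(1+\beta p^2)\delta_{ij}+\beta'p_ip_j,\partial/\partial p_j\}$, which is unitarily equivalent to the
representations of~\cite{chang,qt}. Put
\begin{equation}
\xi=\sqrt{\beta+\beta'}\qquad\eta=\beta/\xi^2\in[0,1]\qquad\nu=Z\alpha\qquad\gamma=\sqrt{1-\nu^2}.
\end{equation}
The ratio $\eta$ is fixed throughout. Let $R^2$ be the Friedrichs extension of $\mathbf X^2$ from
$C_0^\infty(\mathbb R^3)$. This is the operator diagonalized in~\cite{benczik}; its eigenvalues are positive and tend
to infinity. Hence $R^{-1}$ is compact, and
\begin{equation}
H_\xi=\hat{\boldsymbol\alpha}\cdot\mathbf P+\hat\beta-\nu R^{-1}=\Hf-\nu R^{-1}
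\end{equation}
is self-adjoint for every $\nu$, with essential spectrum $|E|\ge1$.

For a state $p^{-1}\psi(p)Y_{lm}$, set $\rho=\arctan\xi p$ and $u(\rho)=\xi^{-1/2}\psi(p)/\cos\rho$. The expectation
of $\mathbf X^2$ becomes $\xi^2\int_0^{\pi/2}(|u'-wu|^2+l(l+1)w^2|u|^2)d\rho$, with $w=\cot\rho+\eta\tan\rho$. Thus
$R^2$ acts as $\xi^2h_l$, where $h_l$ is the Friedrichs extension on $(0,\pi/2)$ of
\begin{gather}
h_l=-\frac{d^2}{d\rho^2}+\frac{l(l+1)}{\rho^2}+U_l(\rho)\nonumber\\
U_l=l(l+1)\Big(\frac1{\sin^2\rho}-\frac1{\rho^2}\Big)+\frac\eta{\cos^2\rho}
+(l^2+l+1)\Big(\frac{\eta^2}{\cos^2\rho}-(1-\eta)^2\Big).\label{h}
\end{gather}
The operator $h_l$ increases with $l$ and $\eta$, and $h_l\ge3$. The function $U_l$ is even, analytic and
nondecreasing in $|\rho|$, with $U_l(0)=(3\eta-1)(1+\frac23l(l+1))$.

Let $G_l$ be the kernel of $h_l^{-1/2}$. On $L^2=L^2((0,\infty),dp)$, the operator $R^{-1}$ and its undeformed
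counterpart $r^{-1}$ have the kernels
\begin{equation}
K_l^\xi(p,q)=\cos\rho\cos\rho'\,G_l(\rho,\rho')=K_l^1(\xi p,\xi q)\qquad
K_l^0(p,q)=\frac1\pi Q_l\Big(\frac{p^2+q^2}{2pq}\Big)
\end{equation}
where $\rho'=\arctan\xi q$ and $Q_l$ is a Legendre function. The $K_l^0$ are positive and decrease with $l$. Write
$\Delta_l^\xi=K_l^\xi-K_l^0$ and $J=K_0^0=\pi^{-1}\ln|(p+q)/(p-q)|$, and let $p_<$, $p_>$ be the smaller and the
larger of $p$, $q$. In appendix~1 we prove
\begin{equation}
0\le K_l^1\le\frac{CJ}{1+p_<}\qquad|\Delta_l^\xi|\le C\omega(\xi p_>)J\label{ker}
\end{equation}
where $\omega(x)=x^2(1+|\ln x|)$ for $x\le1$ and $\omega(x)=1$ for $x\ge1$. For $l\ge1$ the logarithm may be omitted.
Constants $C$ never depend on $\xi$.

Let $\cL_a$ be the space with norm $\|\psi\|_a=\|p^a\psi\|$, and $\cH_a$ the space with norm $\|(1+p)^a\psi\|$. We
have $\omega(x)\le Cx^d$ for $0\le d<2$, and $J\le Cp_</p_>$ away from the diagonal. The Schur test with the function
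$p^{-1/2}$ therefore gives
\begin{equation}
\|K_l^\xi\psi\|_{a-1}\le C\|\psi\|_a\qquad\|\Delta_l^\xi\psi\|_{b-1}\le C\xi^{a-b}\|\psi\|_a
\qquad(-\half<b\le a<{\textstyle\frac32}).\label{schur}
\end{equation}

We separate angles and spin as in~\cite{qt}, labelling partial waves by $j$ and $s=\pm\frac12$, the large component
having $l=j-s$. If the radial component with $l=j-\frac12$ is listed first, then on $L^2\otimes\mathbb C^2$
\begin{equation}
H_\xi=D_\xi+\Sigma\qquad D_\xi=p\sigma_1-\nu K^\xi\qquad\Sigma=2s\sigma_3
\end{equation}
with $K^\xi={\rm diag}(K^\xi_{j-1/2},K^\xi_{j+1/2})$ and, likewise, $\Delta^\xi=K^\xi-K^0$. We work in a fixed
partial wave unless stated otherwise. The indicator function of $p>1$ is denoted by $\theta$.

\section{Kato inequality in the deformed algebra}

For $\eta<\frac13$ one has $U_l(0)<0$, so that the deformation has an attractive part. It could conceivably bind
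states of size $\xi$ at a charge well below 137. This is excluded by the operator inequalities
\begin{equation}
K_0^1\le\frac\pi2\arctan p\qquad K_l^1\le\frac2\pi\,p\quad(l\ge1).\label{kato}
\end{equation}
For $l=0$ and $l=1$, the constants are the optimal ones of the undeformed theory~\cite{yafaev}. Our proof is a
weighted form of the half-space argument for Kato's inequality (see, e.g.,~\cite{davila}).

Since the square root is operator monotone, it suffices to treat $\eta=0$ and $l=0,1$. Then
$h_l=-d^2/d\rho^2-1+l(l+1)\cot^2\rho$. The extension $V(\cdot,y)=\exp(-yh_l^{1/2})u$ satisfies
\[
\langle u,h_l^{1/2}u\rangle={\cal Q}[V]\equiv\int_0^\infty(\|\partial_yV\|^2+\langle V,h_lV\rangle)\,dy.
\]
By density and Fatou's lemma, it is enough to bound ${\cal Q}[V]$ from below for $V=F\cos\rho$, with $F$ smooth and
compactly supported in $(0,\pi/2)\times[0,\infty)$. Set $x=\rho$, $m=\cos^2\rho$ if $l=0$, and $x=\tan\rho$,
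$m=\cos^4\rho$ if $l=1$. In both cases $m\,dx=\cos^2\rho\,d\rho$, $dx/d\rho\ge1$ and $m'(x)\le0$. Hence
\begin{align*}
{\cal Q}[V]&=\iint\cos^2\rho\,\big(|F_\rho|^2+|F_y|^2+l(l+1)\cot^2\rho\,|F|^2\big)\,d\rho\,dy\\
&\ge\iint m\big(|\nabla F|^2+l(l+1)x^{-2}|F|^2\big)\,dx\,dy.
\end{align*}
With $\varphi=\arctan(x/y)$, let $\Theta=\varphi$ if $l=0$ and $\Theta=1-\varphi\cot\varphi$ if $l=1$. This function
is positive and
\[
\nabla^2\Theta=l(l+1)\Theta/x^2\qquad\partial_x\Theta\ge0\qquad-\partial_y\Theta|_{y=0}=c_l\Theta/x
\]
where $c_0=2/\pi$ and $c_1=\pi/2$. Insert $|\nabla F|^2\ge\nabla\Theta\cdot\nabla(|F|^2/\Theta)$ and integrate by
parts. The centrifugal term cancels, leaving
\[
{\cal Q}[V]\ge c_l\int\frac mx|F(x,0)|^2dx-\iint m'\frac{\partial_x\Theta}\Theta|F|^2\,dx\,dy
\ge c_l\int\frac{|V(\rho,0)|^2}x\,d\rho.
\]
Thus $h_l^{1/2}\ge c_l/x$, and inversion proves (\ref{kato}).

By scaling, $B_l=p^{-1/2}K_l^\xi p^{-1/2}$ has norm at most $\pi/2$ for $l=0$ and $2/\pi$ for $l\ge1$, whatever
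$\xi\ge0$. Now $p^{-1/2}D_\xi p^{-1/2}=\sigma_1(1-\nu\sigma_1B)$ with $B={\rm diag}(B_{j-1/2},B_{j+1/2})$, and
$\|(\sigma_1B)^2\|\le1$. So for $\nu<1$ the Neumann series converges:
\begin{equation}
D_\xi:\cL_{1/2}\to\cL_{-1/2}\ \text{ has an inverse bounded uniformly in }\xi\ge0.\label{inv}
\end{equation}
The same holds for $\theta D_\xi\theta$ on functions supported in $p>1$.

\section{Zero-energy solution of the massless equation}

At momenta of order $1/\xi$, the mass and the energy are negligible. We therefore study $D\Psi=0$ for $j=\frac12$,
writing $D$, $K$, $\Delta$ for the operators with $\xi=1$.

For $|{\rm Re}\,z|<1$ one has $K_l^0p^{z-1}=k_l(z)p^z$, with the even functions
\begin{equation}
k_0(z)=\frac{\tan(\pi z/2)}z\qquad k_1(z)=\frac{z\cot(\pi z/2)}{1-z^2}.
\end{equation}
On $\cL_a$, therefore, $D_0$ is the Mellin multiplier $T(z)=\sigma_1-\nu\,{\rm diag}(k_0,k_1)$ on the line
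${\rm Re}\,z=\frac12-a$, and
\begin{equation}
\det T=\frac{z^2-\gamma^2}{1-z^2}\qquad
T^{-1}=\frac{1-z^2}{\gamma^2-z^2}\begin{pmatrix}\nu k_1&1\\1&\nu k_0\end{pmatrix}.\label{T}
\end{equation}
At $z=\pm\gamma$ the last matrix is $vv^T$, where $v=(\sqrt{\nu k_1(\gamma)},\sqrt{\nu k_0(\gamma)})^T$. This vector
is positive, also for imaginary $\gamma$, and satisfies $v_1v_2=1$ and $T(\pm\gamma)v=0$.

Suppose that $\psi\in\cL_a$ and $g=D_0\psi\in\cL_{b-1}$, where $-\frac12<b<a<\frac32$ and the two corresponding lines
avoid $\pm\gamma$. Shifting the line in the Mellin inversion formula gives
\begin{equation}
\psi=\psi'-\sum{\rm Res}\Big[p^{z-1}T(z)^{-1}\int_0^\infty q^{-z-1}g(q)\,dq\Big]\qquad
\|\psi'\|_b\le C\|g\|_{b-1}.\label{mellin}
\end{equation}
The sum runs over those of the poles $\pm\gamma$ that lie between the lines.

\subsection{Case $0<\nu<1$}

The function $\Psi_-=p^{-1-\gamma}v$ solves $D_0\Psi_-=0$. Applying (\ref{schur}) to $\theta\Psi_-$ and
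$(1-\theta)\Psi_-$ separately shows that $\Delta\Psi_-\in\cL_{b-1}$ for $-\frac12<b\le\frac12$. By (\ref{inv}), we may
define $W=\nu D^{-1}\Delta\Psi_-\in\cL_{1/2}$. Then $\Psi=\Psi_-+W$ solves $D\Psi=0$, and $D_0W=\nu\Delta\Psi$.
For any $\delta\in(\gamma,1)$, equation (\ref{mellin}) yields
\begin{gather}
W=Ap^{\gamma-1}v+W'\qquad W'\in\cL_{1/2-\delta}\label{W}\\
A=A(\nu,\eta)=\frac{\nu^3}{2\gamma}\Big[\langle\Psi_-,\Delta\Psi_-\rangle
+\nu\langle\Delta\Psi_-,D^{-1}\Delta\Psi_-\rangle\Big].\label{A}
\end{gather}
With the Neumann series for $D^{-1}$, this is a convergent expansion of $A$ in explicit integrals. It shows that $A$
is real analytic in $\nu\in(0,1)$.

We claim that $A<0$ if $\eta\ge\frac13$. The equation reads $\Psi=\nu\sigma_1p^{-1}K\Psi$ and has a nonnegative
kernel. The negative part $\chi$ of $\Psi$ thus obeys $0\le\chi\le\nu\sigma_1p^{-1}K\chi$. It lies in $\cL_{1/2}$,
since $\chi\le|W|$. Iterating and using section~3, we get $\chi=0$, so that $\Psi\ge0$.

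Now put $\hat\Psi(\rho)=\tan\rho\,\Psi(\tan\rho)/(\rho\cos\rho)$ for $\rho<\pi/2$, and $\hat\Psi=0$ beyond. With
$G={\rm diag}(G_0,G_1)$,
\[
\rho\sigma_1\hat\Psi(\rho)=\nu\int_0^{\pi/2}G(\rho,\rho')\,\rho'\cot\rho'\,\hat\Psi(\rho')\,d\rho'
\qquad(\rho<\pi/2).
\]
The right-hand side is square integrable near $\pi/2$ because $\theta\Psi\in L^2$. Near zero, the substitution changes
$\Psi_-$ only by $O(\rho^{1-\gamma})$. Hence $\hat\Psi-\Psi_-$ lies in $\cL_{1/2}$ and has the form (\ref{W}) with the
same $A$. For $\eta\ge\frac13$ we have $U_l\ge0$, and so $G_l\le K_l^0$ pointwise by (\ref{fk}). As also
$\rho\cot\rho\le1$, the function $g=D_0\hat\Psi$ is nonpositive, and it does not vanish for $\rho>\pi/2$. By
(\ref{mellin}), $A=(\nu^2/2\gamma)\langle\Psi_-,g\rangle<0$.

\subsection{Case $\nu>\sqrt3/2$}

Here $|{\rm Re}\,\gamma|<\frac12$, and we regard $D$ as a map from $\cL_1$ to $L^2$. By (\ref{ker}), the operator
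$[K-(1-\theta)K^0(1-\theta)]p^{-1}$ is Hilbert--Schmidt. Up to a compact term, $Dp^{-1}$ is therefore the direct sum
of $\sigma_1$ on $p>1$ and a Wiener--Hopf operator in the variable $\ln p<0$, with symbol $T(z)$ on
${\rm Re}\,z=-\frac12$.

A matrix Wiener--Hopf operator with integrable kernel is Fredholm if the determinant of its symbol has no zero,
infinity included. Its index is then, up to sign, the winding number of that determinant~\cite{gohberg}. By
(\ref{T}), $D$ has index $\pm1$. Since $D$ is self-adjoint on $\cH_1$, the cokernel consists of the solutions of
$D\Psi=0$ in $\cH_1$. These also belong to the kernel, so the index is $+1$.

Applying (\ref{mellin}) to $D_0\Psi=\nu\Delta\Psi$, we see that every element of the kernel has the form
\begin{equation}
\Psi=p^{-1}F(\ln p)v+\Psi'\qquad\frac{d^2F}{dt^2}=\gamma^2F\qquad\Psi'\in L^2.\label{F}
\end{equation}
This includes the double pole at $\gamma=0$, because $T$ is even. Both $F$ and $\Psi'$ depend continuously on
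$(\nu,\Psi)$.

Let $\cE$ be the set of $\nu>\sqrt3/2$ for which $D\Psi=0$ has a nonzero solution in $\cH_1$. For $\nu\notin\cE$, the
map $D$ is onto, and its kernel is spanned by one real function $\Psi$, for which $F\ne0$. Surjectivity is an open
condition, so $\Psi$ and a right inverse of $D$ can be chosen locally continuous in $\nu$.

The set $\cE$ has no finite accumulation point. It contains no $\nu<1$, by (\ref{inv}). Suppose that
$\nu_n\in\cE$, $\nu_n\to\nu$ and $\nu_n\ne\nu$, and normalize the solutions $\Psi_n$ in $\cL_1$. By the Fredholm
property, a subsequence converges in $\cL_1$ to a solution $\Psi\ne0$. It also converges in $L^2$, since
$\Psi_n=\Psi_n'$. The two equations give $(\nu_n-\nu)\langle\Psi_n,K\Psi\rangle=0$. Hence
$\langle\Psi,K\Psi\rangle=0$, which contradicts $K>0$. In appendix~2 we show that $\cE$ is empty when
$\beta\ge\beta'$.

\subsection{Case $\nu=1$}

We show that a solution (\ref{F}) with constant $F=c$, possibly zero, must vanish. Let
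$\chi_\epsilon=(1-\theta)(p^\epsilon-1)p^{-1}v$ and $\psi=\Psi+c\chi_\epsilon$, so that
$\|\psi\|_{1/2}=O(\epsilon^{-1/2})$ as $\epsilon\to0^+$. The Mellin transform of $D_0\chi_\epsilon$ is
$\epsilon T(z)v/[z(\epsilon-z)]$, and $T(z)v=O(z^2)$. Hence $\|D_0\chi_\epsilon\|_{-1/2}=O(\epsilon)$. Also
$\|\Delta\chi_\epsilon\|_{-1/2}\le C\|\chi_\epsilon\|_1=O(\epsilon)$, so that $\|D\psi\|_{-1/2}=O(\epsilon)$. The two
components of $D\psi$ and (\ref{kato}) now give
\begin{align*}
\|\psi_2\|_{1/2}^2&=\|K_0^1\psi_1\|_{-1/2}^2+o(1)\le\frac\pi2\langle\psi_1,K_0^1\psi_1\rangle+o(1)
\le\frac{\pi^2}4\int\arctan p\,|\psi_1|^2dp+o(1)\\
\|\psi_1\|_{1/2}^2&=\|K_1^1\psi_2\|_{-1/2}^2+o(1)\le\frac4{\pi^2}\|\psi_2\|_{1/2}^2+o(1).
\end{align*}
Thus $\int(p-\arctan p)|\psi_1|^2dp\to0$. This forces $\Psi_1=0$, and then $\Psi=0$.

It follows that $1\notin\cE$ and that $F$ has a simple zero when $\nu=1$. For $\nu$ near 1 we may therefore normalize
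\begin{equation}
F(t)=\gamma^{-1}\sinh\gamma(t-t_0)\label{t0}
\end{equation}
with $t_0$ real and continuous in $\nu$. For $\sqrt3/2<\nu<1$, the solution of section~4.1 lies in $\cL_1$, as is seen
from $p\sigma_1\Psi=\nu K\theta\Psi+\nu K(1-\theta)\Psi$. Comparison with (\ref{W}) gives $A=-e^{-2\gamma t_0}\to-1$
as $\nu\to1$. By analyticity, the zeros of $A(\cdot,\eta)$ in $(0,1)$ are isolated for every $\eta$.

\section{\boldmath Energy spectrum for $Z\alpha<1$}

\subsection{Convergence to the conventional spectrum}

For $\nu<1$, let $H_0$ be the distinguished Dirac--Coulomb operator. It is self-adjoint on
$\{\psi\in\cH_{1/2}:H_0\psi\in L^2\}$~\cite{nenciu,els}. Its eigenvalues are given by the Sommerfeld formula; they are
positive, and simple in each radial problem~\cite{thaller}.

From the identity
\[
\theta D_\xi\theta\psi=\theta(H_\xi-z)\psi-(\Sigma-z)\theta\psi+\nu\theta K^\xi(1-\theta)\psi
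\]
and section~3 we obtain, for bounded $z$ and all $\xi\ge0$,
\begin{equation}
\|\psi\|_{\cH_{1/2}}\le C\big(\|(H_\xi-z)\psi\|_{\cH_{-1/2}}+\|\psi\|\big).\label{apriori}
\end{equation}
A uniform $L^2$ bound on $(H_\xi-z)^{-1}$ thus implies one from $L^2$ to $\cH_{1/2}$. By duality it implies one from
$\cH_{-1/2}$ to $L^2$, and by (\ref{apriori}) again, one from $\cH_{-1/2}$ to $\cH_{1/2}$.

For $\xi=0$, the Neumann series also converges in $\cL_{1/2+\epsilon}$ for small $\epsilon>0$, because
$\nu^2k_0(\epsilon)k_1(\epsilon)<1$. So $(H_0-\ri)^{-1}$ maps $L^2$ boundedly into $\cH_{1/2+\epsilon}$. By
(\ref{schur}),
\begin{equation}
(H_\xi-\ri)^{-1}-(H_0-\ri)^{-1}=\nu(H_\xi-\ri)^{-1}\Delta^\xi(H_0-\ri)^{-1}=O(\xi^\epsilon)\label{nrc}
\end{equation}
in operator norm, uniformly for $\nu\le\nu_0<1$.

Let $E_0$ be an eigenvalue of $H_0$, with real normalized eigenfunction $\psi_0$. For small $\xi$, a small circle
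around $E_0$ encloses exactly one eigenvalue $E_\xi$ of $H_\xi$. Let $\Pi$ be its projection. The operator
\[
S=(1-\Pi)(H_\xi-E_0)^{-1}=\frac1{2\pi\ri}\oint(H_\xi-z)^{-1}\frac{dz}{z-E_0}
\]
is uniformly bounded from $\cH_{-1/2}$ to $\cH_{1/2}$. For any $\psi\in\cH_{1/2}$ and $g=(H_\xi-E_0)\psi$ we have
$(1-\Pi)\psi=Sg$, and therefore
\begin{equation}
(E_\xi-E_0)\|\Pi\psi\|^2=\langle\psi,g\rangle-\langle g,Sg\rangle.\label{pert}
\end{equation}
In each application below, $\|\psi\|\to1$ and $g\to0$ in $\cH_{-1/2}$, so that $\|\Pi\psi\|\to1$.

\subsection{Case $j=\frac12$}

In position space, the reduced radial components $u_1$, $u_2$ of $\psi_0$ are polynomials times
$r^\gamma e^{-\lambda r}$, with $\lambda>0$~\cite{thaller}. They behave as $a_ir^\gamma$ at the origin, where
$a_2=(1-\gamma)a_1/\nu$. Set
\begin{equation}
\Omega=\lim_{r\to0}r^{-2\gamma}(u_1^2+u_2^2)=2a_1a_2/\nu>0.\label{Omega}
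\end{equation}
The $l=0$ and $l=1$ Fourier--Bessel transforms of $r^\gamma$ equal $\sqrt{2/\pi}\,\Gamma(\gamma)p^{-1-\gamma}$ times
$\gamma\cos(\pi\gamma/2)$ and $(1+\gamma)\sin(\pi\gamma/2)$, respectively. Thus $\psi_0$ is bounded and, at large $p$,
\begin{equation}
\psi_0=N\Psi_-+O(p^{-2-\gamma})\qquad
N^2=\frac\nu{2\pi}\gamma(1+\gamma)\Gamma(\gamma)^2\sin(\pi\gamma)\,\Omega.\label{tail}
\end{equation}

We correct this tail by means of the exact massless solution. Let $W_\xi(p)=\xi^{1+\gamma}W(\xi p)$, so that
$D_\xi W_\xi=\nu\Delta^\xi\Psi_-$, and take $\psi=\psi_0+N\theta W_\xi$. Then $g=g_1+g_2$, with
\[
g_1=-\nu\Delta^\xi(\psi_0-N\Psi_-)\qquad g_2=N[(\Sigma-E_0)\theta-D_\xi(1-\theta)]W_\xi.
\]
Fix $\delta\in(\gamma,1)$. By (\ref{tail}), $\psi_0-N\Psi_-\in\cL_{1/2+\delta}$, and $\psi_0\in\cL_{1/2+\epsilon}$
for $0\le\epsilon<\gamma$. Using (\ref{schur}) with $\epsilon$ close to $\gamma$, we get
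\[
\|g_1\|_{-1/2}=O(\xi^\delta)\qquad\langle\psi_0,g_1\rangle=O(\xi^{\delta+\epsilon})=o(\xi^{2\gamma}).
\]
By (\ref{W}), $W_\xi-A\xi^{2\gamma}p^{\gamma-1}v$ is $O(\xi^{\gamma+\delta})$ in $\cL_{1/2-\delta}$. The bracket in
$g_2$ is uniformly bounded from this space to $\cH_{-1/2}$, and it sends $p^{\gamma-1}v$ to a bounded set there. Hence
$g_2=O(\xi^{2\gamma})$ and $g=o(\xi^\gamma)$ in $\cH_{-1/2}$. Since $\|W_\xi\|_{1/2}=O(\xi^\gamma)$, the right-hand
side of (\ref{pert}) equals $\langle\psi_0,g_2\rangle+o(\xi^{2\gamma})$. Finally
$D_\xi\psi_0\to D_0\psi_0=-(\Sigma-E_0)\psi_0$ in $\cL_{-1/2}$, so that
\[
\xi^{-2\gamma}(E_\xi-E_0)\to NA\,\langle(\Sigma-E_0)\psi_0,p^{\gamma-1}v\rangle.
\]

To evaluate the scalar product, replace $p^{\gamma-1}$ by $p^{z-1}$ with $0<z<\gamma$. It becomes
\[
-\langle\psi_0,p^zT(z)v\rangle=-N\frac{v^TT(z)v}{\gamma-z}+O(\gamma-z).
\]
As $z\to\gamma$, this tends to $-N\nu^2(k_0k_1)'(\gamma)=-2\gamma N/\nu^2$. With (\ref{tail}), we conclude that
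\begin{equation}
E_\xi-E_0=-A(\nu,\eta)\frac{(1+\gamma)\Gamma(1+\gamma)^2\sin\pi\gamma}{\pi\nu}\,\Omega\,\xi^{2\gamma}
+o(\xi^{2\gamma}).\label{shift12}
\end{equation}

\subsection{Case $j\ge\frac32$}

Now $\psi_0$ and $p\,d\psi_0/dp$ are $O((1+p)^{-1-\sqrt3})$, and we take $\psi=\psi_0$, $g=-\nu\Delta^\xi\psi_0$.
Splitting the integral at $q=2p$ and using the fact that $\omega(x)/x^2$ is nonincreasing, we find from (\ref{ker})
\begin{equation}
\int_0^\infty|\Delta_l^\xi(p,q)|(1+q)^{-5/2}dq\le C\omega(\xi p)/p.\label{point}
\end{equation}
So $\xi^{-1}g(x/\xi)$ is dominated by $C\omega(x)/x\in\cL_{-1/2}$. It tends to zero for each $x$, since
$\Delta_l^1(x,y)=O(y^2)$ as $y\to0$ when $l\ge1$ (appendix~1). Hence $\langle g,Sg\rangle=o(\xi^2)$.

For $l\ge1$, $\xi^{-2}\Delta_l^\xi$ is dominated by $Cp_>^2J$, and appendix~1 gives its pointwise limit:
\begin{equation}
\xi^{-2}\Delta_l^\xi\to-(Y_p+Y_q)K_l^0-\half U_l(0)\,r^{-3}\qquad
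Y_p=\frac{p^3}3\frac\partial{\partial p}+\frac{p^2}2.\label{liml}
\end{equation}
Here a function of $r$ stands for its partial-wave kernel. The operator $Y$ is antisymmetric. After an integration by
parts, the first term contributes to $\xi^{-2}\langle\psi_0,g\rangle$ the amount
\[
-2\langle Y\psi_0,\nu K^0\psi_0\rangle=-2\langle Y\psi_0,(p\sigma_1+\Sigma-E_0)\psi_0\rangle
=\langle\psi_0,[Y,p\sigma_1]\psi_0\rangle.
\]
In terms of expectation values in the undeformed state, this proves
\begin{equation}
E_\xi-E_0=\frac{\beta+\beta'}3\langle p^2\,\hat{\boldsymbol\alpha}\cdot\mathbf p\rangle
+\frac{\nu(2\beta-\beta')}6\Big\langle\frac{3+2\mathbf L^2}{r^3}\Big\rangle+o(\xi^2).\label{shift32}
\end{equation}

\subsection{The $s$ levels for small $Z\alpha$}

For light atoms, $\xi^{2\gamma}$ and $\xi^2$ are comparable, and a joint limit is more useful. We pass to atomic
units, in which the minimal length is $\zeta=\nu\xi$, and subtract the rest energy. For $j=s=\frac12$, the potential
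is then $-K^\zeta$ and the free resolvent is
\[
\cR_\nu(z)=\frac1{p^2-2z-\nu^2z^2}\begin{pmatrix}2+\nu^2z&\nu p\\\nu p&\nu^2z\end{pmatrix}.
\]
The value $\nu=0$ is allowed and describes the Schr\"odinger operator $\frac12P^2-R^{-1}$. We put
$\Lambda=|\ln\zeta|$ and let $\zeta\to0$ and $\nu\Lambda\to0$.

On a small circle around $-1/(2n^2)$, we have $\cR_\nu=\cR_0+O(\nu)$ as maps from $\cH_{-1/2}$ to $\cH_{1/2}$. By
(\ref{schur}), $\Delta^\zeta\cR_0\to0$ in norm on $\cH_{-1/2}$. So the full resolvent
$\cR_\nu(1-K^\zeta\cR_\nu)^{-1}$ tends to that of ordinary hydrogen, in norm from $\cH_{-1/2}$ to $\cH_{1/2}$. Thus
(\ref{pert}) applies with $S=S_0+o(1)$ in this norm, where $S_0$ is bounded from $\cH_{-1}$ to $\cH_1$.

We take for $\psi$ the undeformed eigenfunction $\psi_0$ at the given $\nu$. Let $\phi_n=O((1+p)^{-3})$ be the
Schr\"odinger eigenfunction, and let $\mu=(1+p)^{-2+2\nu^2}$. Then
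\[
\psi_0=\big(\phi_n+O(\nu^2)\mu,\ O(\nu)\mu\big).
\]
Indeed, $u_1$ and $u_2/\nu$ are finite sums of terms $r^{\gamma+k}e^{-\lambda r}$, with $\lambda$ and the coefficients
analytic in $\nu^2$. The sine transform of such a term is proportional to
$\Gamma(\gamma+k+1)\,{\rm Im}(\lambda-\ri p)^{-\gamma-k-1}$. For $p\ge1$, its derivative with respect to $\nu^2$ is
$O(p^{-1-\gamma}[1+(\nu^2+1/p)\ln p])=O(\mu)$. The $l=1$ transforms are $O((1+p)^{-1-\gamma})$.

The argument for (\ref{point}), with a further splitting at $q=2/\zeta$, gives
\[
\int_0^\infty|\Delta_l^\zeta(p,q)|\mu(q)\,dq\le C\Lambda\,\omega(\zeta p)(1+\zeta p)^{1/2}/p.
\]
Hence $\|g\|_{-1/2}=O(\zeta)$ and $\|g\|_{-1}=O(\zeta^{3/2})$, so that $\langle g,Sg\rangle=o(\zeta^2)$. The same
bounds, without the logarithm in $\omega$ for $l=1$, show that
\[
\langle\psi_0,g\rangle=-\langle\phi_n,\Delta_0^\zeta\phi_n\rangle+O(\zeta^2\nu^2\Lambda^2).
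\]

In appendix~1 we establish
\begin{gather}
\zeta^{-2}\Delta_0^\zeta=-\half(3\eta-1)(r^2+\zeta^2)^{-3/2}+\Xi^\zeta\nonumber\\
|\Xi^\zeta|\le Cp_>^2J\qquad\Xi^\zeta\to-\frac{p^2+q^2}2J+\Big(\frac43-I(\eta)\Big)\frac{pq}{2\pi}\label{lim0}
\end{gather}
where, with $\varkappa^2=(1-\eta)^2-y^2$,
\begin{gather}
I(\eta)=4\int_0^\infty\Big[M(y)-y-\frac{3\eta-1}{2\sqrt{1+y^2}}\Big]dy\nonumber\\
M(y)=2\,\frac{\Gamma\big(\frac{\eta+2+\varkappa}2\big)\Gamma\big(\frac{\eta+2-\varkappa}2\big)}
{\Gamma\big(\frac{\eta+1+\varkappa}2\big)\Gamma\big(\frac{\eta+1-\varkappa}2\big)}.\label{I}
\end{gather}

By dominated convergence, only three hydrogenic integrals remain. The value of the wavefunction at the origin gives
$(\int p\phi_n\,dp)^2=2\pi/n^3$, and the Schr\"odinger equation gives
$\langle p^2\phi_n,r^{-1}\phi_n\rangle=4/n^3-1/n^4$. For the third, put ${\sf H}_n=\sum_{k=1}^n1/k$ and let
$\gamma_E$ be Euler's constant. The Laguerre expansion $L_{n-1}^{(1)}=\sum_{k<n}(n-k)L_k^{(-1)}$ and orthogonality
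yield
\[
\int_\epsilon^\infty e^{-x}[L_{n-1}^{(1)}(x)]^2\frac{dx}x=-n^2(\ln\epsilon+\gamma_E+{\sf H}_n)+\frac{n(n+1)}2+o(1).
\]
Up to $o(1)$, the expectation of $(r^2+\zeta^2)^{-3/2}$ is that of $r^{-3}$ cut off at $r=e\zeta/2$. It thus equals
$4/n^5$ times this integral with $\epsilon=e\zeta/n$. Adding the three terms, we obtain
\begin{equation}
\delta E_{ns}=\frac{\zeta^2}{n^3}\Big\{2(3\eta-1)\Big[\ln\frac n\zeta-{\sf H}_n-\gamma_E-\frac{n-1}{2n}\Big]
+\frac83-\frac1n+I(\eta)+o(1)\Big\}.\label{shifts}
\end{equation}

\section{\boldmath Energy spectrum for $Z\alpha\ge1$}

\subsection{Limit cycle}

Let $j=\frac12$ and $\nu\ge1$. The undeformed radial operator on functions smooth and compactly supported in $r>0$ has
deficiency indices $(1,1)$~\cite{weidmann}. Its closure has domain $\cH_1$, because $D_0:\cL_1\to L^2$ is invertible
by (\ref{T}).

If $F''=\gamma^2F$ and $\Phi_F=p^{-1}F(\ln p)v$, then $D_0\theta\Phi_F=-D_0(1-\theta)\Phi_F\in L^2$. The functions
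$\theta\Phi_F$ therefore span the domain of the adjoint modulo $\cH_1$. The boundary form on this two-dimensional
space is real and skew, so the self-adjoint extensions are precisely the operators
\begin{equation}
H_F=D_0+\Sigma\ \text{ on }\ \cH_1+\mathbb C\,\theta\Phi_F\qquad F\text{ real},\ F\ne0.\label{HF}
\end{equation}
By Krein's formula, their resolvents are norm continuous in $F$.

Consider sequences $\xi_n\to0$ and $\nu_n\to\nu\ge1$, with $\nu\notin\cE$. Let $H_n=D_n+\Sigma$ be the corresponding
Hamiltonians, and let $\Psi^{(n)}$, $F^{(n)}$ be the solutions (\ref{F}) at $\nu_n$. Define
\[
\Phi_n(p)=c_n\xi_n\Psi^{(n)}(\xi_np)\qquad F_n(t)=c_nF^{(n)}(t+\ln\xi_n)\qquad F_n(0)^2+F_n'(0)^2=1.
\]
We claim that
\begin{equation}
F_n\to F\quad\text{implies}\quad\|(H_n-\ri)^{-1}-(H_F-\ri)^{-1}\|\to0.\label{claim}
\end{equation}

Since ${\rm Re}\,\gamma(\nu_n)\to0$, the differential equation for $F^{(n)}$ gives $c_n=O(\xi_n^{-1/4})$. The
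remainder in (\ref{F}) thus contributes $O(\xi_n^{1/4})$ to $\Phi_n$ in $L^2$. It follows that
$\theta\Phi_n\to\theta\Phi_F$ in $L^2$ and $(1-\theta)\Phi_n\to(1-\theta)\Phi_F$ in $\cL_1$. By (\ref{schur}) and
density, $D_n\to D_0$ strongly from $\cL_1$ to $L^2$. Hence $H_n\psi\to H_F\psi$ for $\psi\in\cH_1$. Since
$D_n\theta\Phi_n=-D_n(1-\theta)\Phi_n$, also $H_n\theta\Phi_n\to H_F\theta\Phi_F$. This proves strong convergence of
the resolvents at $\pm\ri$.

To obtain norm convergence, let $\psi=(H_n-\ri)^{-1}g$ with $\|g\|=1$. By scaling, $D_n:\cL_1\to L^2$ has a uniformly
bounded right inverse. So $\psi=\chi+a\Phi_n$ with $\|\chi\|_1\le C$, and comparing $L^2$ norms on $1<p<2$ gives
$|a|\le C$. Therefore $\|1_{p>p_0}(H_n-\ri)^{-1}\|\to0$ as $p_0\to\infty$, uniformly in $n$. On the other hand,
\[
1_{p<p_0}(H_n-\ri)^{-1}=(\Hf-\ri)^{-1}\big[1_{p<p_0}+\nu_n1_{p<p_0}K^{\xi_n}(H_n-\ri)^{-1}\big].
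\]
By (\ref{ker}), $1_{p<p_0}K^{\xi_n}$ converges in Hilbert--Schmidt norm. The right-hand side thus converges in norm
for each $p_0$, and (\ref{claim}) follows.

For fixed $\nu>1$ outside $\cE$, put $\tau=\sqrt{\nu^2-1}$ and write the function in (\ref{F}) as
$\sin(\tau t+\vartheta)$. Applying (\ref{claim}) along subsequences, we obtain
\begin{equation}
\|(H_\xi-\ri)^{-1}-(H_{F_\xi}-\ri)^{-1}\|\to0\qquad F_\xi(t)=\sin(\tau t+\vartheta+\tau\ln\xi).\label{cycle}
\end{equation}

\subsection{Critical charge}

We now include all partial waves. For $|E|<1$, let $\nu(E)$ be the least positive coupling at which $E$ is an
eigenvalue of $H_\xi$. Since $R^{-1}$ is compact, the Birman--Schwinger principle gives
\begin{equation}
\frac1{\nu(E)}=\sup_\chi\frac{\langle\chi,(\Hf-E)^{-1}\chi\rangle}{\langle\chi,R\chi\rangle}\qquad
(\Hf-E)^{-1}=\frac{p\sigma_1+\Sigma+E}{p^2+1-E^2}.\label{bs}
\end{equation}
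Thus $\nu(E)$ decreases with $E$. The critical coupling is $\nu_c=\lim_{E\to-1}\nu(E)$.

Put $\kappa=\sqrt{(1+E)/(1-E)}$. The diagonal part of the free resolvent is at most $\kappa/(2p)$. By (\ref{kato}),
the quotient in (\ref{bs}) is at most $1+\pi\kappa/4$ for $j=\frac12$, and at most $(2+\kappa)/\pi$ for
$j\ge\frac32$. In particular, $\nu_c\ge1$ for every $\xi>0$.

For an upper bound, let $L=\ln(1/\xi)$, and take $j=\frac12$ with $v$, $T$ and $D_\xi$ evaluated at $\nu=1$. Let
$f(t)=\sin(\pi t/L)$ on $[0,L]$ and $f=0$ elsewhere, and put $\psi=p^{-1}f(\ln p)v$. Both $\|\psi\|$ and
$\xi^{1/2}\|\psi\|_1$ are $O(1/L)$. So is $\|D_0\psi\|_{-1/2}$, because $T(\ri y)v=O(\min(y^2,1))$ and
$f''+(\pi/L)^2f$ consists of two point masses of size $\pi/L$. Moreover $k_0(\ri y)k_1(\ri y)=1/(1+y^2)$, so that
\[
0\le v^TT(\ri y)v=2-\frac2\pi k_0(\ri y)-\frac\pi2k_1(\ri y)\le2-\frac2{\sqrt{1+y^2}}\le y^2.
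\]
With (\ref{schur}), these estimates give $\|D_\xi\psi\|_{-1/2}=O(1/L)$ and
\[
-CL^{-2}\le d\equiv\langle\psi,D_\xi\psi\rangle\le\frac{\pi^2}{2L}+CL^{-2}.
\]
Use $\chi=K^\xi\psi=p\sigma_1\psi-D_\xi\psi$ in (\ref{bs}) and let $E\to-1$. The denominator is $L-d$. The numerator is
$L-2d+O(L^{-2})$, since the mass term is bounded by $2\|\chi\|_{-1}^2\le C\|\psi\|^2$. Hence
$\nu_c\le1+\pi^2/(2L^2)+O(L^{-3})$.

For the matching lower bound, take any sequence $\xi_n\to0$ and set $\nu_n=\nu(-\frac12)\le\nu_c$. By the preceding
bounds, the eigenvalue $-\frac12$ eventually has $j=\frac12$. By (\ref{nrc}), $\nu_n\to1$. Write $\gamma_n$ for
$\gamma(\nu_n)$, and $L_n=\ln(1/\xi_n)+t_0(\nu_n)$. Equation (\ref{t0}) gives
\begin{equation}
F_n(0)/F_n'(0)=-\gamma_n^{-1}\tanh(\gamma_nL_n).\label{ratio}
\end{equation}

If this ratio were unbounded, then by (\ref{claim}) the point $-\frac12$ would lie in the spectrum of the extension
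with $\nu=1$ and $F=1$. That extension, however, has no spectrum in $(-1,0)$. Indeed, (\ref{ratio}) diverges along any
sequence of couplings tending to 1 from below, so that the extension is the limit along any such sequence. One may
then let $\xi$ decrease so fast that (\ref{nrc}) applies.

The ratio is therefore bounded. This requires $\gamma_n=\ri\tau_n$ with $\tau_n>0$, and
$\tau_nL_n=N_n\pi+O(\tau_n)$ with an integer $N_n\ge1$. Hence $\tau_n\ge\pi/(L_n+C)$. Since $\nu_n^2=1+\tau_n^2$, we
have proved
\begin{equation}
\nu_c=1+\frac{\pi^2}{2\ln^2\xi}+O(|\ln\xi|^{-3}).\label{crit}
\end{equation}

\section{Final results}

The preceding sections establish the following statement.

\medskip\noindent{\bf Theorem.} {\it Consider the algebra (\ref{alg}) with $\beta,\beta'\ge0$,
$\xi=\sqrt{\beta+\beta'}>0$ and fixed $\eta=\beta/\xi^2$.
\begin{itemize}
\item[(i)] The operator $H_\xi$ is self-adjoint for every charge, and $\nu_c\ge1$ for every $\xi$. As $\xi\to0$,
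$\nu_c$ is given by (\ref{crit}).
\item[(ii)] Let $0<\nu<1$ and $\xi\to0$. In each partial wave, $H_\xi$ tends to the distinguished Dirac--Coulomb
operator in the norm resolvent sense. The levels with $j\ge\frac32$ are shifted according to (\ref{shift32}), and those
with $j=\frac12$ according to (\ref{shift12}). The constant $A(\nu,\eta)$ of (\ref{A}) is common to all $s_{1/2}$ and
$p_{1/2}$ levels. It is strictly negative if $\beta'\le2\beta$, and otherwise vanishes at most at isolated values of
$\nu$.
\item[(iii)] Let $\nu>1$ and $\nu\notin\cE$, where $\cE$ has no finite accumulation point and is empty if
$\beta\ge\beta'$. In both $j=\frac12$ partial waves, (\ref{cycle}) holds as $\xi\to0$. Thus $H_\xi$ has no limit. It
asymptotically runs once through all the extensions (\ref{HF}) whenever $\xi$ is divided by $\exp(\pi/\sqrt{\nu^2-1})$.
\item[(iv)] Let $\zeta$ be the minimal length in Bohr radii. As $\zeta\to0$, the $ns$ level of $\frac12P^2-R^{-1}$ is
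shifted according to (\ref{shifts}), in atomic units. The same formula holds for the Dirac $ns_{1/2}$ level when
$\zeta\to0$ and $\nu\ln\zeta\to0$.
\end{itemize}}

For the ground state, $\Omega=(2\nu)^{2\gamma+1}/\Gamma(2\gamma+1)$. When $\beta'=2\beta$, its shift is positive and
of order exactly $\beta^\gamma$. As $\beta\to0$, it therefore dominates the first-order value
$\beta\nu^4/[\gamma(2\gamma-1)]$ of~\cite{oakes}, and its coefficient is regular at $\gamma=\frac12$.

For the algebra of~\cite{kmm}, where $\beta'=0$, the integral (\ref{I}) is elementary. One has
$M(y)=(y+1/y)\tanh(\pi y/2)$, whence $I(1)=4\gamma_E-\frac23$ and
\begin{equation}
\delta E_{ns}=\frac{\zeta^2}{n^3}\Big[4\ln\frac n\zeta-4\sum_{k=1}^n\frac1k+\frac1n+o(1)\Big].
\end{equation}
For $n=1$, the constant is $-3$, whereas~\cite{st} gives $1-2\ln2-4\gamma_E\simeq-2.70$.

For $\beta'=2\beta$, the logarithm disappears and (\ref{shifts}) becomes
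$\zeta^2n^{-3}[\frac83-\frac1n+I(\frac13)+o(1)]$. The result of~\cite{brau,st} consists of the first two terms. The
third is strictly positive, since $U_0\ge0$ and the Dirichlet end point give $M(y)>y$. A rough quadrature gives
$I(\frac13)\simeq1.9$, which about doubles the $1s$ shift. Truncating the algebra at first order thus changes the
$s$-level shift at leading order. The constant $I(\eta)$ cancels in $8\,\delta E_{2s}-\delta E_{1s}$, for which we
confirm the expression of~\cite{stetsko}.

\section{Conclusion}

A minimal length makes the Dirac--Coulomb Hamiltonian well defined for every charge, but $Z\alpha=1$ remains the
boundary between two regimes. Below it, the deformed Kato inequality prevents binding at the scale $\xi$, and the
spectrum is close to the conventional one. Above it, the levels vary by amounts of order one however small $\xi$ may
be. For the electron and the Planck length, the first two terms of (\ref{crit}) give $Z_c\simeq137.3$.

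As for the Dirac oscillator~\cite{qt}, the behaviour of the wavefunctions at large momentum is decisive. The
quantities $A$, $\vartheta$ and $I$ involve the commutation relations at $p\sim1/\xi$, and so they cannot be read off
from an expansion in $\beta$ and $\beta'$.

Some questions remain open. We do not know whether $\cE$ is also empty for $\beta<\beta'$, or whether $A$ has a closed
form. We have treated a point nucleus with the potential $-\nu/R$, as is customary in this model. A comparison with
data on heavy ions, where the exponent $2\gamma$ differs most from 2, would have to include the nuclear radius.

\section*{\boldmath Appendix 1. The kernel of $R^{-1}$}
\renewcommand{\theequation}{A1.\arabic{equation}}
\setcounter{equation}{0}

This appendix proves (\ref{ker}), (\ref{liml}) and (\ref{lim0}).

Let $b_t(\rho,\rho')$ be the heat kernel of $-d^2/d\rho^2+l(l+1)/\rho^2$ on the half-line. It is $(\rho\rho')^{l+1}$
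times a spherical integral of the Gaussian kernel of $\mathbb R^{2l+3}$. Hence
$b_t\le C(\rho\rho')^{l+1}t^{-l-3/2}$, with a reverse bound when $t\ge1$ and $\rho_>\le\pi/2$. By the Feynman--Kac
formula, $e^{-th_l}$ has the kernel $b_t\cF_t$. Here $\cF_t(\rho,\rho')$ is an average of $\exp(-\int_0^tU_l)$ over
Brownian bridges between the spheres of radii $\rho$ and $\rho'$, with weight zero for paths that reach the radius
$\pi/2$. Thus
\begin{equation}
G_l=\frac1{\sqrt\pi}\int_0^\infty b_t\cF_t\frac{dt}{\sqrt t}\qquad
K_l^0=\frac1{\sqrt\pi}\int_0^\infty b_t\frac{dt}{\sqrt t}.\label{fk}
\end{equation}

For $t\le1$, $\cF_t$ is bounded because $U_l$ is bounded below. For $t\ge1$, the inequality $h_l\ge3$ and the Schwarz
inequality bound $b_t\cF_t$ by $Ce^{-3t}(\rho\rho')^{l+1}$. So $0\le\cF_t\le C$ for all $t$.

Let now $\rho_>\le\pi/4$ and $t\le1$. A bridge reaches the radius $3\pi/8$ with probability $O(e^{-c/t})$, and the
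mean square of its maximal radius is $O(\rho_>^2+t)$. Since $U_l(\rho)=U_l(0)+O(\rho^2)$, we obtain
\begin{equation}
|\cF_t-1+tU_l(0)|\le Ct(t+\rho_>^2)\qquad|\cF_t-1|\le C\min(t,1).\label{Ft}
\end{equation}
These bounds hold trivially for $t\ge1$ as well.

The bound $\cF_t\le C$ gives $G_l\le CK_l^0\le CJ$. In particular, $\Delta_l^1(p,q)=O(q^{l+1})$ as $q\to0$. For
$p=\tan\rho>q=\tan\rho'$, concavity of the logarithm gives
\begin{align*}
\pi J(p,q)&=\ln\Big(1+\frac{2\cos\rho\sin\rho'}{\sin(\rho-\rho')}\Big)\\
&\ge\frac2\pi\cos\rho\,\ln\Big(1+\frac{\pi\sin\rho'}{\sin(\rho-\rho')}\Big)\ge2\cos\rho\,J(\rho,\rho').
\end{align*}
This proves the first inequality in (\ref{ker}), and the second for $\xi p_>\ge1$.

For $p_>\le1$, use (\ref{Ft}) and split the integral (\ref{fk}) at $t=\rho_>^2$. Since
$\rho\rho'\le C\rho_>^2J$,
\[
|G_l-K_l^0|(\rho,\rho')\le C\rho_>^2J+C(\rho\rho')^{l+1}\int_{\rho_>^2}^\infty\frac{\min(t,1)}{t^{l+2}}dt
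\le C\omega(\rho_>)J
\]
with no logarithm if $l\ge1$. Next, $K_l^0(\rho,\rho')$ is a function of $x=|\ln(\rho/\rho')|$ whose derivative is
$O(e^{-x}/\min(x,1))$. Passing from $(\rho,\rho')$ to $(p,q)$ increases $x$ by $O(\rho_>^2\min(x,1))$. This changes
$J$ by a bounded factor and $K_l^0$ by $O(p_>^2J)$. The factor $\cos\rho\cos\rho'$ has an effect of the same order.
The proof of (\ref{ker}) is complete.

For (\ref{liml}), put $\rho=\arctan\xi p=\xi p-\xi^3p^3/3+\cdots$, and similarly for $\rho'$. For $p\ne q$,
\begin{equation}
\xi^{-2}[\cos\rho\cos\rho'\,K_l^0(\rho,\rho')-K_l^0(p,q)]\to-(Y_p+Y_q)K_l^0.\label{Y}
\end{equation}
In $\xi^{-2}(G_l-K_l^0)$, replace $t$ by $\xi^2t$ and use (\ref{Ft}). For $l\ge1$, dominated convergence gives the
limit $-U_l(0)\pi^{-1/2}\int t^{1/2}b_t(p,q)dt$. As $b_t$ is the kernel of $e^{-tr^2}$, this is the kernel of
$-\frac12U_l(0)r^{-3}$.

For $l=0$, the limit in (\ref{Y}) equals $-\frac12(p^2+q^2)J+2pq/(3\pi)$. Write
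\[
\cF_t-1=-(3\eta-1)te^{-t}+f_t.
\]
The first term contributes $-\frac12(3\eta-1){\cal N}(\rho,\rho')$ to $G_0$, where ${\cal N}$ is the kernel of
$(1+r^2)^{-3/2}$. From $b_t=(\pi t)^{-1/2}e^{-(\rho^2+\rho'^2)/4t}\sinh(\rho\rho'/2t)$ we get
$|\rho\,\partial_\rho b_t|\le C(1+\rho_>^2/t)b_t$. So ${\cal N}$, $\rho\,\partial_\rho{\cal N}$ and
$\rho'\partial_{\rho'}{\cal N}$ are all $O(\omega(\rho_>)J)$. Replacing $\cos\rho\cos\rho'\,{\cal N}(\rho,\rho')$ by
${\cal N}(\xi p,\xi q)$, which is the kernel of $\xi^2(r^2+\xi^2)^{-3/2}$, therefore costs only
$O(\rho_>^2\omega(\rho_>)J)$.

By (\ref{Ft}), the contribution of $f_t$ from $t<\rho_>^2$ is $O(\rho_>^4J)$. For $t>\rho_>^2$ we have
$|f_t|\le C\min(t^2,1)$. Also $b_t/(\rho\rho')$ is bounded by $t^{-3/2}/(2\sqrt\pi)$ and tends to this value as
$\rho,\rho'\to0$. The remaining contribution is thus $O(\rho\rho')$, and its quotient by $\rho\rho'$ tends to
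\[
c_*=\frac1{2\pi}\int_0^\infty f_t(0,0)\frac{dt}{t^2}
=\frac2\pi\int_0^\infty dy\int_0^\infty e^{-y^2t}f_t(0,0)\frac{dt}{2\sqrt\pi\,t^{3/2}}.
\]

The inner integral follows from the Green function of $h_0+y^2$. Since
$U_0=\eta(\eta+1)/\cos^2\rho-(1-\eta)^2$, the solution obeying the Friedrichs condition at $\pi/2$ is
\[
\cos^{\eta+1}\rho\ {}_2F_1\Big(\frac{\eta+1+\varkappa}2,\frac{\eta+1-\varkappa}2;\eta+\frac32;\cos^2\rho\Big).
\]
By the Gauss connection formula, it is proportional to $1-M(y)\rho+O(\rho^2)$. On the diagonal, the Green function is
therefore $\rho-M(y)\rho^2+O(\rho^3)$, while the free one is $\rho-y\rho^2+O(\rho^3)$. Their difference is
$\int e^{-y^2t}b_t(\cF_t-1)dt$. Hence the inner integral equals $y-M(y)+(3\eta-1)/(2\sqrt{1+y^2})$, and
$c_*=-I(\eta)/(2\pi)$. This proves (\ref{lim0}); for $\xi p_>\ge1$, the bound on $\Xi$ follows from
$|\Delta_0^\xi|+{\cal N}\le CJ$.

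\section*{\boldmath Appendix 2. Absence of exceptional charges for $\beta\ge\beta'$}

Transforming (\ref{h}) back to $L^2(dp)$ gives $R_\xi^2=r^2+\xi^2V_1+\xi^4V_2$, where
\[
V_1=-2\partial_pp^2\partial_p+3\eta-2+2\eta l(l+1)\qquad
V_2=-\partial_pp^4\partial_p+[\eta+\eta^2(l^2+l+1)-2]p^2.
\]
The Hardy inequalities $-\partial_pp^2\partial_p\ge\frac14$ and $-\partial_pp^4\partial_p\ge\frac94p^2$ show that
$V_2\ge p^2/4$, and that $V_1\ge0$ when $\eta\ge\frac12$. For $\xi<1$ we then have
\[
\xi^4R_1^2\le R_\xi^2\le R_1^2-(1-\xi^4)p^2/4.
\]
In particular, ${\cal B}=K^\xi-K^1$ is nonnegative, and its norm is $O(1-\xi)$ as $\xi\to1$.

Suppose that $D_1\psi=0$ with $0\ne\psi\in\cH_1$. Then $\psi_\xi(p)=\psi(\xi p)$ solves $D_\xi\psi_\xi=0$, so that
$\langle\psi_\xi,{\cal B}\psi\rangle=0$. The Schwarz inequality gives
\[
\langle\psi,{\cal B}\psi\rangle\le\|{\cal B}\|\,\|\psi-\psi_\xi\|^2=o(1-\xi).
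\]
On the other hand, use $\chi_y=(R_1^2+y^2)^{-1}\psi$ as a trial vector in
\[
\langle\psi,(R_\xi^2+y^2)^{-1}\psi\rangle
=\sup_\chi\big[2\,{\rm Re}\langle\psi,\chi\rangle-\langle\chi,(R_\xi^2+y^2)\chi\rangle\big].
\]
Integration over $y$ yields
$\langle\psi,{\cal B}\psi\rangle\ge(2\pi)^{-1}(1-\xi^4)\int_0^\infty\|p\chi_y\|^2dy$. The two estimates are
incompatible, so $\cE$ is empty.

\end{document}
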